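\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\Bu{{\mathfrak B}_u}
\def\E{\mathbb E}
\def\Var{\operatorname{Var}}
\def\one{\mathbf 1}
\def\Trel{T_{\mathrm{rel}}}
\def\Tmix{T_{\mathrm{mix}}}
\def\SW{\mathrm{SW}}
\def\GD{\mathrm{GD}}
\def\m{\mathbf m}
\def\D{\mathcal D}

\title{Swendsen-Wang Algorithm at the Uniqueness Threshold:\\ the Complete Graph is the Slowest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the ferromagnetic Potts model with $q\geq 3$ colors on arbitrary $n$-vertex weighted graphs whose couplings are at most $c/\log^2 n$. Let $B$ bound the total coupling at every vertex. On the complete graph, Galanis, \v{S}tefankovi\v{c} and Vigoda showed that the Swendsen-Wang algorithm changes from fast to exponentially slow at a threshold $\Bu$, and that it mixes in $\Theta(n^{1/3})$ steps at $\Bu$. We show that the same threshold and the same exponent govern the worst case over all these graphs, with no assumption of symmetry, regularity, expansion or girth. The relaxation time of the Swendsen-Wang algorithm is (i) $O(n^{1/3})$ for $B=\Bu$, and (ii) $O(\min\{n^{1/3},\delta^{-1/2}\})$ for $B=\Bu-\delta$. For the Glauber dynamics the bounds are $n$ times larger. Complete graphs attain these bounds at and near the threshold. In particular, both chains mix in polynomial time on all graphs in the class if and only if $B\leq\Bu$.
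\end{abstract}

\section{Introduction}

Mean-field models are studied largely in the hope that they predict what Markov chains do on other graphs. At a critical point the prediction is delicate, since the chain is driven by fluctuations and these depend on the graph. This paper shows that, for the Potts model at its uniqueness threshold, the mean-field prediction is the worst case among all graphs of large degree.

Fix an integer $q\geq3$. A \emph{coupling matrix} is a symmetric $n\times n$ matrix $J$ with nonnegative entries and zero diagonal. The Potts distribution on configurations $\sigma:[n]\to[q]$ is
\[
\mu(\sigma)=\frac1Z\exp\Big(\sum_{u<v}J_{uv}\one[\sigma_u=\sigma_v]\Big).
\]
The model on a graph of maximum degree $\Delta$ at inverse temperature $\beta$ has $J_{uv}=\beta$ on the edges, so its row sums are at most $\beta\Delta$. The mean-field model has $J_{uv}=B/n$ for all $u\neq v$. Its uniqueness threshold is
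\begin{equation}\label{eq:Bu}
\Bu=\min_{x>0}\Big\{x+\frac{qx}{e^x-1}\Big\}.
\end{equation}
We have $2<\Bu<q$, and $\Bu\approx2.746$ for $q=3$. The uniqueness threshold of the $\Delta$-regular tree is $\beta=\Bu/\Delta+O(1/\Delta^2)$.

One step of the Glauber dynamics picks a uniformly random vertex and resamples its color from $\mu$, conditioned on the other colors. One step of the Swendsen-Wang (SW) algorithm \cite{SW} has two parts.
\begin{itemize}
\item \emph{Percolation step:} form a graph $\omega$ by including each pair $uv$ with $\sigma_u=\sigma_v$ independently with probability $1-e^{-J_{uv}}$.
\item \emph{Coloring step:} give the components of $\omega$ independent uniform colors.
\end{itemize}
Both chains are reversible with respect to $\mu$ and have nonnegative spectrum. The relaxation time $\Trel$ is the inverse of the spectral gap. The mixing time $\Tmix$ is the worst-case number of steps needed to come within total variation distance $1/4$ of $\mu$.

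The complete graph is well understood. Long et al.~\cite{LNNP} treated the SW algorithm for $q=2$. For $q\geq3$, Galanis, \v{S}tefankovi\v{c} and Vigoda \cite{GSV} proved that its mixing time is $\Theta(1)$ for $B<\Bu$, $\Theta(n^{1/3})$ for $B=\Bu$, $\exp(n^{\Omega(1)})$ for $\Bu<B<q$, and $\Theta(\log n)$ for $B\geq q$; see also Blanca and Sinclair \cite{BS}. Gheissari, Lubetzky and Peres \cite{GLP} improved the slow bound to $\exp(\Omega(n))$. Cuff et al.~\cite{CDLLPS} showed that the Glauber dynamics mixes in $\Theta(n^{4/3})$ steps at $\Bu$ and is exponentially slow above it. These proofs follow the sizes of the color classes, which form a Markov chain by the symmetry of the complete graph.

Much less is known on other graphs. On random regular graphs of fixed degree, both chains are slow just above the tree threshold \cite{COG}. Blanca, Gheissari, Park and Zhang \cite{BGPZ}, building on \cite{BG}, recently proved that both are fast strictly below it. For the Ising model, the Glauber dynamics is rapidly mixing on all bounded-degree graphs below the tree threshold \cite{MS} and at it \cite{CCYZ}. For $q\geq3$, the published bounds on general graphs rest on Dobrushin-type conditions and their refinements \cite{BGP}, and they stop short of the threshold. As explained in \cite{BGPZ}, the model is not monotone, and spectral independence can fail inside the uniqueness regime.

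Our main result reaches the threshold, with the optimal exponent.

\begin{theorem}\label{thm:main}
For every integer $q\geq3$ there are constants $c_*,C,n_0>0$ such that the following holds for $n\geq n_0$ and $-c_*n^{-2/3}\leq\delta\leq1$. Let $J$ be any coupling matrix with
\[
\max_{u,v}J_{uv}\leq\frac{c_*}{\log^2n}\qquad\text{and}\qquad\max_v\sum_uJ_{uv}\leq\Bu-\delta .
\]
Set $T=\min\{n^{1/3},\delta^{-1/2}\}$ if $\delta>0$, and $T=n^{1/3}$ otherwise. Then
\[
\Trel^{\SW}\leq CT\qquad\text{and}\qquad\Trel^{\GD}\leq CnT .
\]
\end{theorem}

For example, the theorem applies to every graph of maximum degree at most $\Delta$, where $\Delta\geq C\log^2n$, at every $\beta\leq\Bu/\Delta$.

\begin{corollary}\label{cor:mix}
Under the hypotheses of Theorem~\ref{thm:main}, $\Tmix^{\SW}=O(n^{4/3})$ and $\Tmix^{\GD}=O(n^{5/3})$.
\end{corollary}

For fixed $B>\Bu$, the class of matrices with row sums at most $B$ contains mean-field models on which both chains are exponentially slow \cite{GLP,CDLLPS}. So $\Bu$ is the exact boundary of polynomial mixing for the class. The next theorem shows that the relaxation bounds are also sharp.

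\begin{theorem}\label{thm:lower}
For every $q\geq3$ there are $c,k_0>0$ such that the following holds for $k_0\leq k\leq n$ and $|B-\Bu|\leq k^{-2/3}$. If $J_{uv}=B/k$ on the edges of a $k$-clique and $J_{uv}=0$ elsewhere, then $\Trel^{\SW}\geq ck^{1/3}$ and $\Trel^{\GD}\geq cnk^{1/3}$.
\end{theorem}

Taking $k=\lfloor T^3\rfloor$ shows that Theorem~\ref{thm:main} is optimal up to constants for all $\delta\leq1/\log^2n$.

Our results fall short of a full answer in two respects. First, we determine the worst relaxation time but not the worst mixing time: Corollary~\ref{cor:mix} is weaker than the mean-field bounds of \cite{GSV,CDLLPS}. Second, we do not treat bounded degrees. We reach the exact tree threshold only when $\Delta\geq Cn^{2/3}$, and for smaller $\Delta$ we reach it up to a factor $1+O(1/\Delta)$.

Section~\ref{sec:approach} states the main lemmas and outlines the argument. Section~\ref{sec:step} estimates one step of the Glauber dynamics, and Section~\ref{sec:pot} turns these estimates into a potential function. We bound the relaxation time of the Glauber dynamics in Section~\ref{sec:GD} and that of the SW algorithm in Section~\ref{sec:SW}. Section~\ref{sec:lower} proves the lower bound.

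\section{Proof Approach}\label{sec:approach}

Throughout, $c$ and $C$ are positive constants that depend only on $q$ and may change from line to line. The constant $c_*$ is chosen last, and $n$ is large. We write $\delta_+=\max\{\delta,0\}$, $\delta_-=\max\{-\delta,0\}$ and $B=\Bu-\delta$. Decreasing $\delta$ weakens the hypothesis of Theorem~\ref{thm:main}. We may therefore assume $|\delta|\leq\delta_0$ for a small constant $\delta_0\leq\min\{1,\Bu/4,(q-\Bu)/2\}$.

\subsection{The Critical Point}

Define
\[
\varphi(x)=\frac{e^x-1}{e^x+q-1},\qquad F(y)=\varphi(By),\qquad r(x)=\frac{x}{\varphi(x)}=x+\frac{qx}{e^x-1}.
\]
The function $r$ extends smoothly to $0$, with $r(0)=q$ and $r'(0)=1-q/2<0$. It differs from $\frac{qx}{2}\coth\frac x2$ by a linear function, so $r''>0$ on $[0,\infty)$. Hence the minimum in \eqref{eq:Bu} is attained at a unique $x^*>0$. Put $y^*=x^*/\Bu=\varphi(x^*)\in(0,1)$. At $\delta=0$, the graph of $F$ touches the diagonal from below at $y^*$.

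\begin{lemma}\label{lem:F}
For $y\in[0,1]$,
\[
cy\big((y-y^*)^2+\delta_+\big)-Cy\delta_-\ \leq\ y-F(y)\ \leq\ C\big((y-y^*)^2+|\delta|\big).
\]
\end{lemma}
\begin{proof}
We have $y-F(y)=y\,(r(By)-\Bu+\delta)/r(By)$. On a bounded interval, $r$ lies between two positive constants, and so does $(r(x)-\Bu)/(x-x^*)^2$. Now substitute $By-x^*=B(y-y^*)-\delta y^*$. For small $\delta_0$, the resulting $O(\delta^2)$ terms are at most $|\delta|/2$.
\end{proof}

\subsection{Following a Single Color}

Let $P=J/B$. This matrix is symmetric, and its row sums are at most $1$. Write $P(v,A)=\sum_{u\in A}P_{vu}$ and $\kappa=\max_{u,v}P_{uv}$.

For a function $f$ on configurations, let $\Delta_uf$ be the random change in $f$ when vertex $u$ is resampled. Define $Lf=\sum_u\E[\Delta_uf]$, so that the transition matrix of the Glauber dynamics is $I+L/n$.

For a color $i$, define
\[
\xi^i_u=\frac{q\one[\sigma_u=i]-1}{q-1},\qquad y^i_v=\sum_uP_{vu}\xi^i_u\in[-1,1].
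\]
We call $y^i_v$ the \emph{field} of color $i$ at $v$. Let $\bar\xi^i_v$ be the expected value of $\xi^i_v$ after $v$ is resampled. The following bound is the vertex-by-vertex form of the mean-field drift bound in \cite{CDLLPS}.

\begin{lemma}\label{lem:dom}
For every configuration, vertex $v$ and color $i$, we have $\bar\xi^i_v\leq F(y^i_v)$.
\end{lemma}
\begin{proof}
Let $h_j=\sum_uJ_{vu}\one[\sigma_u=j]$. Vertex $v$ receives color $i$ with probability $p_i=e^{h_i}/\sum_je^{h_j}$. Since $By^i_v=h_i-\frac1{q-1}\sum_{j\neq i}h_j$, the AM-GM inequality gives $p_i\leq e^{By^i_v}/(e^{By^i_v}+q-1)$. Finally, $\bar\xi^i_v=(qp_i-1)/(q-1)$.
\end{proof}

For a small constant $\eta_1>0$, define the \emph{disordered set}
\[
\D=\{\sigma:\ y^i_v<\eta_1\text{ for all }v\text{ and }i\}.
\]

\begin{lemma}\label{lem:contract}
There is a constant $c_1\in(0,1)$ such that the following holds for all sufficiently small $\eta_1$. For $\sigma,\sigma'\in\D$, the two update distributions at a vertex $v$ are within total variation distance $(1-c_1)\sum_uP_{vu}\one[\sigma_u\neq\sigma'_u]$.
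\end{lemma}
\begin{proof}
Let $h$ and $h'$ be the vectors $(h_j)_j$ at $v$, and let $d=h-h'$. Then $\sum_jd_j=0$ and $\|d\|_1\leq2B\sum_uP_{vu}\one[\sigma_u\neq\sigma'_u]$.

Since $\sum_iy^i_v=0$, all fields in $\D$ are $O(\eta_1)$ in absolute value. So $p_j=1/q+O(\eta_1)$ on the whole segment from $h'$ to $h$. Along this segment, $p_j$ has derivative $p_j(d_j-\sum_lp_ld_l)$, and $\sum_lp_ld_l=O(\eta_1)\|d\|_1$. The distance is therefore at most $\frac12(1/q+O(\eta_1))\|d\|_1$. The lemma follows because $B\leq(\Bu+q)/2<q$.
\end{proof}

We fix such an $\eta_1$, also satisfying $\eta_1\leq y^*/4$ and $2\eta_1\leq\varphi(x^*/2)$. The upper bounds follow from the next two lemmas.

\begin{lemma}\label{lem:pot}
Under the hypotheses of Theorem~\ref{thm:main}, there are a function $\Phi$ and a number $\lambda\in[c/T,1]$ such that
\[
1\leq\Phi\leq e^{Cn^{1/3}},\qquad L\Phi\leq-\lambda(\Phi-2),\qquad\Phi\geq n^4\text{ outside }\D .
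\]
\end{lemma}

\begin{lemma}\label{lem:comp}
For every coupling matrix with row sums at most $B$,
\[
\Trel^{\SW}\leq1+2(e^B-1)\,\Trel^{\GD}/n .
\]
\end{lemma}

A comparison of the same order for bounded-degree graphs, conjectured by Ullrich \cite{Ullrich}, is proved in \cite{BGPZ}. We need a constant that does not depend on the degree, and we give a direct proof in Section~\ref{sec:SW}.

\subsection{Proof Sketches}

{\bf The obstacle.} At $B=\Bu$, a field equal to $y^*$ has no drift to first order. On the complete graph, the variance of the chain carries it past this point, and \cite{GSV} captures this with a potential function that is concave near $y^*$. On a general graph, any part of the graph may have fields near $y^*$ while the rest is disordered. We do not know which part, and it changes with time.

{\bf Two statistics.} We fix a color and track two sums over vertices. The first, $M$, is a sum of a convex function of the field, and it measures the size of the ordered part. Convexity makes its drift negative on any graph. The drift is at most a constant times $-S$, where $S$ measures how far the configuration is from having an isolated set of vertices with fields exactly $y^*$.

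The second statistic, $D$, is the sum of $y_v-y^*$ over the vertices with fields near $y^*$. Its drift has no definite sign, but it is $O(S)$. When $S$ is small, $D$ gains variance at rate about $M$.

{\bf The potential.} If $S$ is at least of order $M^{1/3}$, then $M^{1/3}$ decreases at rate $M^{-1/3}$. Otherwise $|D|\leq M^{2/3}$, and a concave function of $D/M^{2/3}$ decreases at the same rate because of the variance. We add the two, with a large weight on the first, and exponentiate to get $\Phi$.

{\bf The spectral gap.} Combining a drift condition with a coupling is the classical approach of Harris; see \cite{HM}. We apply it to an eigenfunction through a maximum principle, which avoids losing a factor $\log\max\Phi$.

\section{Tracking One Step of the Dynamics}\label{sec:step}

In this section we fix a color and drop it from the notation.

\subsection{The Statistics $M$ and $D$}

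By Lemma~\ref{lem:F}, there is a constant $\gamma\in(0,1)$ with $F(y)\leq\gamma y$ on $[0,\eta_1]$. Also $F(y)\leq0$ for $y\leq0$. Set
\[
\eta_0=\gamma\eta_1,\qquad\eta=\frac{\eta_0+\eta_1}2,\qquad s=\eta_1-\eta=\eta-\eta_0,\qquad K=\frac{30\log n}{\eta}.
\]
Taking $c_*$ small ensures that $K^2\kappa\leq1/10$.

Let $g:\mathbb R\to(0,\infty)$ be the continuously differentiable function determined by
\[
g(y)=K^{-2}e^{K(y-\eta)}\ \text{ for }y\leq\eta,\qquad g''=1\ \text{ on }(\eta,\eta_1),\qquad g''=0\ \text{ on }(\eta_1,\infty).
\]
It is convex and increasing, and $g,g'\leq1$ on $[-1,1]$. Directly from the definition,
\begin{equation}\label{eq:g}
g''\leq1,\qquad(g')^2\leq2g,\qquad g''\leq Kg'\leq K^2g,\qquad g(y)\leq n^{-15}\text{ for }y\leq\eta/2 .
\end{equation}
On $[\eta_1,\infty)$ we have $g\geq s^2/2$, and $g$ agrees with an affine function $\ell\leq g$ of slope $s+1/K$. Since $g(\eta_1)=K^{-2}+s/K+s^2/2\leq s(s+1/K)$, we get
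\begin{equation}\label{eq:ell}
\ell(y)\leq-s^2\quad\text{for }y\leq\eta_0 .
\end{equation}

Let $\rho=y^*/8$. Fix a smooth function $\chi$ with $\chi(y)=y-y^*$ for $|y-y^*|\leq2\rho$ and $\chi(y)=0$ for $|y-y^*|\geq3\rho$. Our statistics are
\[
M=\sum_vg(y_v),\qquad D=\sum_v\chi(y_v).
\]
To describe their drifts, let
\[
H=\{v:y_v\geq\eta_1\},\qquad A=\{v:|y_v-y^*|\leq\rho\}\subseteq H,
\]
and define the \emph{slack}
\[
S=\sum_{v\notin H}g(y_v)+|H\setminus A|+\sum_{v\in A}\Big[(y_v-y^*)^2+\big(F(y_v)-\bar\xi_v\big)+\big(1-P(v,A)\big)\Big].
\]
Every term is nonnegative, by Lemma~\ref{lem:dom}. The definitions and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:sizes}
|A|\leq|H|\leq CM,\qquad M\leq\min\{n,\ S+|A|\},\qquad|D|\leq C\min\{M,\ \sqrt{|A|S}+S\}.
\end{equation}

Resampling $u$ changes $y_v$ by $P_{vu}\Delta_u\xi_u$, which is at most $2P_{vu}\leq2\kappa$ in absolute value. Put $w_v=\sum_uP_{vu}\bar\xi_u$, so that $Ly_v=w_v-y_v$. We also have $\sum_uP_{vu}^2\leq\kappa$. By Taylor's theorem, for $f\in\{g,\chi\}$,
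\begin{equation}\label{eq:taylor}
L[f(y_v)]=f'(y_v)(w_v-y_v)+R_v,\qquad|R_v|\leq2\kappa\sup_{|t|\leq2\kappa}|f''(y_v+t)| .
\end{equation}

\subsection{The Drift of $M$}

\begin{lemma}\label{lem:M}
In every configuration, $LM\leq-c\,(S+\delta_+|A|)+C\delta_-|A|+n^{-10}$.
\end{lemma}
\begin{proof}
Apply \eqref{eq:taylor} with $f=g$. By \eqref{eq:g},
\[
R_v\leq2\kappa\qquad\text{and}\qquad R_v\leq2\kappa K^2e^{2K\kappa}g(y_v)\leq g(y_v)/4 .
\]
For $v\in A$ we have $R_v=0$.

Note that $w_v$ is a convex combination of the numbers $\bar\xi_u$ and of $0$, where $0$ has weight $1-P(v,[n])$. Convexity therefore gives, for every $v$,
\[
g'(y_v)(w_v-y_v)\leq g(w_v)-g(y_v)\leq\sum_uP_{vu}g(\bar\xi_u)+g(0)-g(y_v).
\]
For $v\in A$ we can do better, because there the left side equals $\ell(w_v)-g(y_v)$. If $u\notin H$, then $\bar\xi_u\leq F(\eta_1)\leq\eta_0$. So \eqref{eq:ell} and $\ell\leq g$ yield
\[
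g'(y_v)(w_v-y_v)\leq\sum_uP_{vu}g(\bar\xi_u)-s^2\big(1-P(v,H)\big)-g(y_v)\qquad(v\in A).
\]
Sum over $v$ and use that the column sums of $P$ are at most $1$. We obtain
\begin{equation}\label{eq:LM}
LM\leq-\sum_ve_v-s^2\sum_{v\in A}\big(1-P(v,H)\big)+n^{-14},\qquad e_v:=g(y_v)-g(\bar\xi_v)-R_v .
\end{equation}
We bound $e_v$ from below in three cases.

\textbf{Case I.} $v\notin H$. If $y_v\leq\eta/2$, then $\bar\xi_v\leq\eta/2$, so $g(\bar\xi_v)\leq n^{-15}$. Otherwise $\bar\xi_v\leq\gamma y_v\leq\min\{y_v,\eta\}-c$, so $g(\bar\xi_v)\leq e^{-cK}g(y_v)\leq g(y_v)/2$. In both situations, $e_v\geq g(y_v)/4-n^{-15}$.

\textbf{Case II.} $v\in H\setminus A$. Lemmas~\ref{lem:F} and~\ref{lem:dom} give $\bar\xi_v\leq y_v-c$, since $\delta_-=o(1)$. We have $g'\geq s/2$ on $[\eta_1-s/2,\infty)$ and $R_v=o(1)$. Hence $e_v\geq c$.

\textbf{Case III.} $v\in A$. Here $By_v\geq x^*/2$, so $F(y_v)\geq2\eta_1$. Thus
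\begin{gather*}
g(y_v)-g(F(y_v))=(s+1/K)(y_v-F(y_v)),\\
g(F(y_v))-g(\bar\xi_v)\geq s\min\{F(y_v)-\bar\xi_v,\ \eta_1\}.
\end{gather*}
Since $F(y_v)-\bar\xi_v\leq2$, Lemma~\ref{lem:F} gives
\[
e_v\geq c\big((y_v-y^*)^2+\delta_++F(y_v)-\bar\xi_v\big)-C\delta_- .
\]

Finally, the symmetry of $P$ gives
\[
\sum_{v\in A}(1-P(v,A))\leq\sum_{v\in A}(1-P(v,H))+|H\setminus A| .
\]
So every term of $S$ is accounted for in \eqref{eq:LM}, and the lemma follows.
\end{proof}

\subsection{The Drift and Variance of $D$}

\begin{lemma}\label{lem:D}
In every configuration the following hold.
\begin{enumerate}
\item $|LD|\leq C(S+|\delta||A|)$.
\item There are numbers $z_u\in[0,1]$ with $\sum_uz_u^2\leq2M$ such that $|\Delta_uM|+|\Delta_uD|\leq Cz_u$ for all $u$.
\item $Q:=\sum_u\E[(\Delta_uD)^2]$ satisfies $c|A|-CS\leq Q\leq CM$.
\end{enumerate}
\end{lemma}
\begin{proof}
For Part 1, apply \eqref{eq:taylor} with $f=\chi$. A vertex outside $H$ contributes $0$, a vertex of $H\setminus A$ contributes $O(1)$, and a vertex $v\in A$ contributes exactly $w_v-y_v$. By symmetry, $\sum_{v\in A}w_v=\sum_u\bar\xi_uP(u,A)$. This differs from $\sum_{u\in A}\bar\xi_u$ by at most
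\[
\sum_{u\in A}\big(1-P(u,A)\big)+\sum_{u\notin A}P(u,A)\leq2\sum_{v\in A}\big(1-P(v,A)\big)\leq2S .
\]
Hence $|LD|\leq\sum_{v\in A}|\bar\xi_v-y_v|+CS$. By Lemma~\ref{lem:F}, for $v\in A$,
\[
|\bar\xi_v-y_v|\leq\big(F(y_v)-\bar\xi_v\big)+C(y_v-y^*)^2+C|\delta| .
\]
Summing over $A$ proves Part 1.

For Part 2, let $z_u=\sum_vP_{uv}g'(y_v)$. The matrix $P$ is a contraction in $\ell_2$, so \eqref{eq:g} gives $\sum_uz_u^2\leq\sum_vg'(y_v)^2\leq2M$. Since $g''\leq Kg'$, we have $|\Delta_uM|\leq2e^{2K\kappa}z_u$. Only vertices of $H$ can contribute to $\Delta_uD$, and $g'(y_v)\geq s$ on $H$. So $|\Delta_uD|\leq CP(u,H)\leq Cz_u$.

The upper bound in Part 3 follows from Part 2. For the lower bound, let $u\in A$. Each $v\in A$ contributes exactly $P_{vu}\Delta_u\xi_u$ to $\Delta_uD$. The other vertices contribute at most $C(1-P(u,A))|\Delta_u\xi_u|$ in total. Using $(1-t)_+^2\geq1-2t$, we get
\[
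(\Delta_uD)^2\geq(\Delta_u\xi_u)^2\big(1-C(1-P(u,A))\big).
\]
Every color has update probability at least $e^{-B}/q$, so $c\leq\E[(\Delta_u\xi_u)^2]\leq4$. Summing over $u\in A$ finishes the proof.
\end{proof}

\section{Constructing the Potential Function: Proof of Lemma~\ref{lem:pot}}\label{sec:pot}

We keep the color fixed. Choose a smooth function $\psi$ that equals $-x^2/2$ on $[-1,1]$ and is constant on each of $(-\infty,-2]$ and $[2,\infty)$. For large constants $\Lambda$ and $R$, define
\[
N=M+R,\qquad x=\frac{D}{N^{2/3}},\qquad U=\Lambda\big(N^{1/3}-R^{1/3}\big)+\psi(x).
\]

\begin{lemma}\label{lem:U}
The constants $\Lambda$ and $R$ can be chosen so that, for small enough $c_*$,
\begin{gather}
MN^{-2/3}\leq U\leq C\min\{M,n^{1/3}\},\label{eq:Usize}\\
|\Delta_uU|\leq C,\qquad\sum_u\E[(\Delta_uU)^2]\leq CMN^{-4/3},\label{eq:Uvar}\\
LU\leq-c\big(MN^{-4/3}+\delta_+MN^{-2/3}\big)+Cn^{-10}.\label{eq:Udrift}
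\end{gather}
\end{lemma}
\begin{proof}
We choose a small constant $\theta$, then $\Lambda$, then $R$. Until they are fixed, the constants $c,C$ do not depend on them.

By \eqref{eq:sizes}, $|\psi(x)|\leq C|x|\leq CMN^{-2/3}$. By concavity, $N^{1/3}-R^{1/3}\geq\frac13MN^{-2/3}$. So for large $\Lambda$ the lower bound in \eqref{eq:Usize} holds. The upper bound follows from $N^{1/3}-R^{1/3}\leq\min\{M,M^{1/3}\}$.

View $U$ as a smooth function of $(M,D)$. Since $\psi'$ has compact support, each derivative of $\psi(x)$ in $D$ contributes a factor $O(N^{-2/3})$, and each derivative in $M$ contributes a factor $O(N^{-1})$. Hence, for large $\Lambda$,
\[
\tfrac14\Lambda N^{-2/3}\leq\partial_MU\leq\Lambda N^{-2/3},\qquad|\partial_DU|\leq CN^{-2/3},\qquad\partial_D^2U=\psi''(x)N^{-4/3}.
\]
All other derivatives of order two or three are $O(\Lambda N^{-5/3})$.

By Part 2 of Lemma~\ref{lem:D}, one update changes $M$ and $D$ by $O(z_u)=O(1)$. For large $R$, it therefore changes $N$ by a factor of at most $2$. This gives \eqref{eq:Uvar}, with a constant depending on $\Lambda$. Taylor's theorem also gives
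\[
LU\leq\partial_MU\cdot LM+\partial_DU\cdot LD+\tfrac12\psi''(x)N^{-4/3}Q+C\Lambda MN^{-5/3}.
\]
Now insert Lemma~\ref{lem:M} and Part 1 of Lemma~\ref{lem:D}. For large $\Lambda$, the first term absorbs the second, and we get
\begin{equation}\label{eq:LU}
LU\leq\Lambda N^{-2/3}\big(-c(S+\delta_+|A|)+C\delta_-M+n^{-10}\big)+Y+C\Lambda R^{-1/3}MN^{-4/3},
\end{equation}
where
\[
Y=-c\Lambda N^{-2/3}S+\tfrac12\psi''(x)N^{-4/3}Q .
\]
Here half of the negative multiple of $S$ has been moved into $Y$. We claim that $Y\leq-cMN^{-4/3}$.

\textbf{Case I.} $S<\theta MN^{-2/3}$. By \eqref{eq:sizes},
\[
|D|\leq C\big(\sqrt\theta\,MN^{-1/3}+\theta MN^{-2/3}\big)\leq C\sqrt\theta\,N^{2/3}.
\]
Moreover, $S\leq\theta M$ and $|A|\geq M-S\geq(1-\theta)M$. Fix $\theta$ so small that $|x|\leq1$ and, by Part 3 of Lemma~\ref{lem:D}, $Q\geq cM$. Then $\psi''(x)=-1$, and the claim follows.

\textbf{Case II.} $S\geq\theta MN^{-2/3}$. Since $Q\leq CM$, we have $Y\leq(-c\Lambda\theta+C)MN^{-4/3}$. The claim follows by fixing $\Lambda$ large.

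Now fix $R$ so large that the last term of \eqref{eq:LU} is at most $|Y|/4$. Since $N\leq2n$ and $\delta_-\leq c_*n^{-2/3}$, the term containing $\delta_-$ is at most $C\Lambda c_*MN^{-4/3}$. This is at most $|Y|/4$ for small $c_*$. Finally, $S+\delta_+|A|\geq\delta_+M$ by \eqref{eq:sizes}. This proves \eqref{eq:Udrift}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pot}]
Let $W=e^{\varepsilon U}-1$ for a small constant $\varepsilon>0$. We use $e^t\leq1+t+t^2$ for $|t|\leq1$. By \eqref{eq:Uvar} and \eqref{eq:Udrift}, for small enough $\varepsilon$,
\[
LW\leq e^{\varepsilon U}\Big(-c\big(MN^{-4/3}+\delta_+MN^{-2/3}\big)+Cn^{-10}\Big).
\]

Suppose first that $M\geq1$. Then $N\leq CM$, and $M\leq n$, so
\[
MN^{-4/3}+\delta_+MN^{-2/3}\geq c\big(M^{-1/3}+\delta_+M^{1/3}\big)\geq c\max\{n^{-1/3},\sqrt{\delta_+}\}=c/T .
\]
Hence $LW\leq-(c/T)W$. If instead $M<1$, then \eqref{eq:Usize} gives $W\leq CM$, and so $LW\leq-cW+Cn^{-10}$. Since $T\geq1$, there is $\lambda=c/T\leq1$ such that, in all configurations,
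\[
LW\leq-\lambda W+Cn^{-10}.
\]
By \eqref{eq:Usize}, $0\leq W\leq e^{Cn^{1/3}}$. If some field of our color is at least $\eta_1$, then $M\geq s^2/2$, and so $W\geq c$.

Write $W_i$ for the function $W$ of color $i$, and set $\Phi=1+n^5\sum_{i\in[q]}W_i$. Then
\[
L\Phi\leq-\lambda(\Phi-1)+Cn^{-5}\leq-\lambda(\Phi-2).
\]
Outside $\D$ we have $\Phi\geq cn^5\geq n^4$. The bounds $1\leq\Phi\leq e^{Cn^{1/3}}$ follow from those on $W$.
\end{proof}

\section{Upper Bound for the Glauber Dynamics}\label{sec:GD}

Let $(X_t)$ be the Glauber dynamics and let $\Phi,\lambda$ be as in Lemma~\ref{lem:pot}. That lemma and the identity $\E_\mu[L\Phi]=0$ imply
\begin{equation}\label{eq:moments}
\E_\mu[\Phi]\leq2,\qquad\E[\Phi(X_t)]-2\leq(1-\lambda/n)^t\big(\E[\Phi(X_0)]-2\big).
\end{equation}

\begin{lemma}\label{lem:couple}
Let $t_1=\lceil(4/c_1)n\log n\rceil$. Suppose that $\E[\Phi(X_0)]\leq4$. Then $(X_t)$ can be coupled with a stationary copy $(Y_t)$ so that $\Pr(X_{t_1}\neq Y_{t_1})\leq2n^{-3}$.
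\end{lemma}
\begin{proof}
Update the same vertex in both copies and couple the new colors optimally. Let $\tau$ be the first time at which one of the copies is outside $\D$.

Since $L\Phi\leq2$, the process $\Phi(X_t)-2t/n$ is a supermartingale, and the same holds for $Y_t$. As $\Phi\geq n^4$ outside $\D$, optional stopping gives
\[
\Pr(\tau\leq t_1)\leq(6+4t_1/n)n^{-4}\leq n^{-3}.
\]
Before time $\tau$, Lemma~\ref{lem:contract} and the bound on the column sums of $P$ show that the expected Hamming distance shrinks by a factor $1-c_1/n$ in each step. Hence
\[
\Pr(X_{t_1}\neq Y_{t_1},\ \tau>t_1)\leq n(1-c_1/n)^{t_1}\leq n^{-3}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:GD}
Under the hypotheses of Theorem~\ref{thm:main}, $\Trel^{\GD}\leq CnT$ and $\Tmix^{\GD}\leq Cn^{4/3}T$.
\end{lemma}
\begin{proof}
Let $f\neq0$ satisfy $Lf=-\nu f$ and $\E_\mu[f]=0$. We show that $\nu\geq\min\{\lambda/4,c_1/9\}$, which gives the first bound. Assume that $\nu<\lambda/4$.

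Choose $\sigma$ maximizing $|f|/\sqrt\Phi$. Rescale $f$ so that $f(\sigma)=\sqrt{\Phi(\sigma)}$, and thus $|f|\leq\sqrt\Phi$ everywhere. At $\sigma$ we then have $Lf\leq L\sqrt\Phi$. By concavity of the square root, at $\sigma$,
\[
-\nu\sqrt\Phi=Lf\leq L\sqrt\Phi\leq\frac{L\Phi}{2\sqrt\Phi}\leq-\frac\lambda2\Big(1-\frac2\Phi\Big)\sqrt\Phi .
\]
Since $\nu<\lambda/4$, this forces $\Phi(\sigma)<4$.

Start $X_0=\sigma$ and use the coupling of Lemma~\ref{lem:couple}. We have $f(\sigma)\geq1$ and $\E[f(Y_{t_1})]=0$. By the Cauchy--Schwarz inequality and \eqref{eq:moments},
\begin{align*}
(1-\nu/n)^{t_1}&\leq\E[f(X_{t_1})-f(Y_{t_1})]\\
&\leq\sqrt{2n^{-3}}\Big(\sqrt{\E[\Phi(X_{t_1})]}+\sqrt{\E[\Phi(Y_{t_1})]}\Big)\leq\frac1n .
\end{align*}
The left side is at least $e^{-2\nu t_1/n}\geq n^{-9\nu/c_1}$. Hence $\nu\geq c_1/9$.

For the mixing time, start from any configuration. By \eqref{eq:moments}, we have $\E[\Phi(X_t)]\leq3$ after $t=\lceil(n/\lambda)\log\max\Phi\rceil=O(n^{4/3}T)$ steps. Now apply Lemma~\ref{lem:couple}.
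\end{proof}

\section{Upper Bound for the Swendsen-Wang Algorithm}\label{sec:SW}

Let $\sigma\sim\mu$, and let $\omega$ be the result of the percolation step applied to $\sigma$. Given $\omega$, the configuration $\sigma$ is a uniformly random coloring of the components of $\omega$ \cite{ES}. The transition operator of the SW algorithm is therefore $f\mapsto\E[\,\E[f\mid\omega]\mid\sigma]$, and its Dirichlet form is
\[
\mathcal E_{\SW}(f)=\E[\Var(f\mid\omega)] .
\]

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
Let $f$ have mean zero, and let $G$ be the mean-zero solution of $-LG=f$. Put $d_v=G-\E_vG$, where $\E_v$ is the conditional expectation given the colors off $v$. Then
\begin{equation}\label{eq:dv}
\sum_vd_v=f,\qquad\sum_v\E[d_v^2]=\E[Gf]\leq\frac{\Trel^{\GD}}n\,\E[f^2].
\end{equation}
Let $h_v=\sum_uJ_{uv}\one[\sigma_u=\sigma_v]$, and let $I_v$ indicate that $v$ is isolated in $\omega$. Define
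\[
X=\sum_vI_v\,e^{h_v}d_v .
\]
Since $\Pr(I_v=1\mid\sigma)=e^{-h_v}$, we have $\E[X\mid\sigma]=f$.

We also have $\E[X\mid\omega]=0$. Indeed, given $\omega$, the color of an isolated vertex $v$ is uniform and independent of the other colors. The values of $e^{h_v}d_v$ over the $q$ colors of $v$ sum to zero, because $\E_v$ weights these colors in proportion to $e^{h_v}$. Therefore
\begin{equation}\label{eq:CS}
\E[f^2]=\E[fX]=\E\big[(f-\E[f\mid\omega])X\big]\leq\sqrt{\mathcal E_{\SW}(f)\,\E[X^2]} .
\end{equation}

It remains to bound $\E[X^2]$. For $u\neq v$, put $j_{uv}=J_{uv}\one[\sigma_u=\sigma_v]$. Then $\Pr(I_u=I_v=1\mid\sigma)=e^{-h_u-h_v+j_{uv}}$, so
\begin{align*}
\E[X^2\mid\sigma]&=\Big(\sum_vd_v\Big)^2+\sum_v(e^{h_v}-1)d_v^2+\sum_{u\neq v}(e^{j_{uv}}-1)d_ud_v\\
&\leq f^2+2(e^B-1)\sum_vd_v^2 .
\end{align*}
The last step uses $|d_ud_v|\leq(d_u^2+d_v^2)/2$ and $\sum_u(e^{J_{uv}}-1)\leq e^B-1$. Combining this with \eqref{eq:dv} and \eqref{eq:CS} gives
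\[
\E[f^2]\leq\big(1+2(e^B-1)\Trel^{\GD}/n\big)\,\mathcal E_{\SW}(f).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:mix}]
The bounds for the Glauber dynamics are given by Lemma~\ref{lem:GD}. Lemma~\ref{lem:comp} then gives $\Trel^{\SW}\leq CT$. Since $\min_\sigma\mu(\sigma)\geq q^{-n}e^{-Bn/2}$, the standard inequality $\Tmix\leq\lceil\Trel\log(4/\min_\sigma\mu(\sigma))\rceil$ \cite{LP} gives $\Tmix^{\SW}=O(nT)$.
\end{proof}

\section{Lower Bound on the Relaxation Time}\label{sec:lower}

For a probability vector $\alpha$ on $[q]$, the mean-field free energy is
\[
\Psi_B(\alpha)=-\sum_i\alpha_i\log\alpha_i+\frac B2\sum_i\alpha_i^2 .
\]
Let $\m=(a,b,\dots,b)$, where $a=(1+(q-1)y^*)/q$ and $b=(1-y^*)/q$. We use the following facts.
\begin{enumerate}
\item The point $\m$ is a critical point of $\Psi_{\Bu}$ on the simplex, and the second derivative of $\Psi_{\Bu}$ at $\m$ in the direction $(q-1,-1,\dots,-1)$ is zero. Moreover, $a\Bu>1>b\Bu$, and $\Psi_{\Bu}(\m)<\Psi_{\Bu}(1/q,\dots,1/q)$. See \cite[Sections 2 and 3]{GSV}.
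\item Let $C_1,C_2,\dots$ be the components of the random graph $G(k,d/k)$, in decreasing order of size. If $d$ lies in a compact subset of $(1,\infty)$, then $\E\sum_{j\geq2}|C_j|^2=O(k)$. If $d$ lies in a compact subset of $(0,1)$, then $\E\sum_{j\geq1}|C_j|^2=O(k)$. See \cite{LNNP} and \cite[Section 4]{GSV}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemma~\ref{lem:comp}, it suffices to treat the SW algorithm. Our test function depends only on the clique, so we may ignore the other vertices.

Let $\operatorname{dist}(\sigma)$ be the $\ell_\infty$ distance from the vector of color counts of $\sigma$ to the nearest permutation of $k\m$. Put $t=k^{2/3}$, and define
\[
f=(1-\operatorname{dist}/t)_+,\qquad\Omega_t=\{\operatorname{dist}\leq t\},\qquad\Omega_{t/2}=\{\operatorname{dist}\leq t/2\}.
\]

We first bound the variance of $f$ from below. For $\|\alpha-\m\|_\infty\leq k^{-1/3}$, Stirling's formula shows that the probability of the counts $k\alpha$ is proportional to $e^{k\Psi_B(\alpha)}$, up to constant factors. By Fact 1 and $|B-\Bu|\leq k^{-2/3}$, Taylor's theorem gives
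\[
k\Psi_B(\alpha)=k\Psi_B(\m)-\frac k2\Big(\frac1b-\Bu\Big)\sum_{i\geq2}\Big(\alpha_i-\frac{1-\alpha_1}{q-1}\Big)^2+O(1).
\]
So the distribution is flat in $k\alpha_1$, up to constant factors, and Gaussian of width $\sqrt k\ll t$ in the other $q-2$ directions. It follows that $\mu(\Omega_{t/2})\geq c\mu(\Omega_t)$. By the last inequality in Fact 1, $\mu(\Omega_t)\leq1/2$ for large $k$. Hence
\[
\Var(f)\geq\big(1-\mu(\Omega_t)\big)\E[f^2]\geq c\mu(\Omega_t).
\]

Next we bound the Dirichlet form. Let $C_1,C_2,\dots$ be the components of $\omega$, in decreasing order of size. Since $f$ is invariant under permutations of the colors, we may fix the color of $C_1$ when computing $\Var(f\mid\omega)$. Let $\sigma^j$ be obtained from $\sigma$ by resampling the color of $C_j$. The Efron--Stein inequality gives
\[
\mathcal E_{\SW}(f)\leq\frac12\,\E\sum_{j\geq2}\big(f(\sigma)-f(\sigma^j)\big)^2 .
\]
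Given $\omega$, the pair $(\sigma,\sigma^j)$ is exchangeable. The difference $f(\sigma)-f(\sigma^j)$ is at most $|C_j|/t$ in absolute value, and it vanishes unless one of the two configurations lies in $\Omega_t$. Thus
\[
\mathcal E_{\SW}(f)\leq t^{-2}\,\E\Big[\one[\sigma\in\Omega_t]\sum_{j\geq2}|C_j|^2\Big].
\]
For $\sigma\in\Omega_t$, the inequalities $a\Bu>1>b\Bu$ show that the percolation step is supercritical on the largest color class and subcritical on the others. Fact 2 then gives $\mathcal E_{\SW}(f)\leq Ckt^{-2}\mu(\Omega_t)$. We conclude that
\[
\Trel^{\SW}\geq\frac{\Var(f)}{\mathcal E_{\SW}(f)}\geq\frac{ct^2}k=ck^{1/3}.\qedhere
\]
\end{proof}

\end{document}
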